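\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cQ}{\mathcal{Q}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Optimal time scale and breakdown of small solutions for a quasilinear dispersive equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the equation with Burgers nonlinearity and dispersion relation $\tanh(k)$, whose solutions of size $\eps$ in $H^2$ are known to live for times of order $\eps^{-2}$. We prove three results. First, for every $s>3/2$, solutions of size $\eps$ in $H^s$ exist and keep their size for times of order $\eps^{-2}|\log\eps|^{2s-3}$. Secondly, for every $s>3/2$, this statement is false on any longer time scale. Thirdly, for $s$ close to $3/2$, there are smooth solutions of size $\eps$ whose slope blows up on this time scale, so that it is the exact order of the lifespan.
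\end{abstract}

\section{Introduction}

This paper concerns small real solutions of
\begin{equation}\label{eq}
\partial_tu=K_0u-u\,\partial_xu,\qquad \widehat K_0(k)=-i\tanh(k),
\end{equation}
on the real line. Since $K_0$ is bounded and skew symmetric on all Sobolev spaces, the standard local theory applies \cite{Kato}. Equation \eqref{eq} is locally well-posed in $H^s$ for $s>3/2$, higher regularity persists, and the $L^2$-norm is conserved. If the maximal forward time of existence $T_*(u_0)$ is finite, then $\partial_xu$ is unbounded on $[0,T_*(u_0))$.

D\"ull and He{\ss} \cite[Theorem 1.1]{DH} proved that solutions with $\|u_0\|_{H^2}\le\eps$ exist for $|t|\le a\eps^{-2}$, and that their Sobolev norms grow at most by a constant factor during this time. We show that the correct time scale for such a theorem is
\[
\Theta_s(\eps):=\eps^{-2}\Big(\log\frac1\eps\Big)^{2s-3}
\]
if the size of the data is measured in $H^s$.

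\begin{theorem}\label{thm1}
Let $s'\ge s>3/2$. There are $a,\eps_0>0$ such that for $0<\eps<\eps_0$ and $u_0\in H^{s'}$ with $\|u_0\|_{H^s}\le\eps$, equation \eqref{eq} has a solution $u\in C(I,H^{s'})\cap C^1(I,H^{s'-1})$ with $u(0)=u_0$ on $I=[-a\Theta_s(\eps),a\Theta_s(\eps)]$, and
\[
\sup_{t\in I}\|u(t)\|_{H^{s'}}\le2\|u_0\|_{H^{s'}}.
\]
\end{theorem}

The next theorem shows that $\Theta_s$ cannot be replaced by a function of larger order, even if the factor $2$ is replaced by an arbitrary constant. In particular, the optimal time scale in the setting of \cite{DH} is $\eps^{-2}\log(1/\eps)$.

\begin{theorem}\label{thm2}
Let $s>3/2$. There are $N,\eps_0>0$ such that for all $M\ge2$ and $0<\eps<\eps_0$ there is a smooth solution of \eqref{eq} with $\|u(0)\|_{H^s}\le\eps$ and
\[
\|u(t)\|_{H^s}>M\|u(0)\|_{H^s}\qquad\text{for some }0<t\le M^N\Theta_s(\eps).
\]
\end{theorem}

For $s$ near $3/2$ we can follow the growth until the solution breaks down.

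\begin{theorem}\label{thm3}
There is $s_0>3/2$ with the following property. For $3/2<s<s_0$ there are $a,A,\eps_0>0$ such that, for $0<\eps<\eps_0$,
\[
a\,\Theta_s(\eps)\le\inf\big\{T_*(u_0):\ u_0\in H^\infty,\ \|u_0\|_{H^s}\le\eps\big\}\le A\,\Theta_s(\eps).
\]
\end{theorem}

We expect Theorem \ref{thm3} to hold for all $s>3/2$, but we do not prove this. Our $s_0$ is close to $3/2$. For larger $s$, including $s=2$, optimality is established only in the sense of Theorem \ref{thm2}.
\medskip

Let us describe the ideas. For Theorem \ref{thm1} we construct a modified energy, in the spirit of \cite{HITW,DH}, whose growth rate is the square of a norm close to $\|\partial_xu\|_{L^\infty}$. Since $|\tanh''(k)|\sim e^{-2|k|}$ for large $k$, all wave numbers below a small multiple of $L=\log(1/\eps)$ disperse long before the time $\eps^{-2}$. The other wave numbers contribute at most $\eps L^{3/2-s}$ to the slope. This gives the time scale $\Theta_s$.

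Above a large multiple of $L$, equation \eqref{eq} is close to the Burgers--Hilbert equation
\begin{equation}\label{BH}
\partial_tu=Hu-u\,\partial_xu .
\end{equation}
The complex slope $z=\partial_xu+iH\partial_xu$ then rotates with frequency one. We choose profiles for which $z$, as a function of $\log(1/|x|)$, runs slowly through a small spiral. On average, the flow compresses each scale at a rate proportional to the area swept out by $z$ at the larger scales. Compression increases the slopes and hence the area. We prescribe such a profile at $t=0$. Backward in time, it relaxes to a function that is small in $H^s$. Forward in time, the compression becomes arbitrarily fast, and a small bump placed at the center overturns.
\medskip

The time scale $\eps^{-2}$ was obtained for \eqref{BH} in \cite{HI,HITW}, and for a class of Whitham type equations containing \eqref{eq} in \cite{EW}, with data in $H^3$. We know of no longer time scale for \eqref{eq} in the literature. Breakdown results for \eqref{BH} and related equations can be found in \cite{CCG,SW,Yang,BNR}; they concern data with large slopes. For small slopes, singularity formation on the cubic time scale has been observed numerically \cite{BH,HI,DCG}, but we know of no proof. Our proof of breakdown also applies to \eqref{BH}, see Remark \ref{remBH}.

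Several of our tools come from other work. Strichartz estimates on short time intervals were used in \cite{KT}, and refined Strichartz estimates give extended lifespans for the Whitham equation in \cite{PSTT}. The observation that $u$ is a forced oscillator along the characteristics of \eqref{BH} is from \cite{CCG}, and we use analogous identities for two derivatives of $u$. Reducing a nonlocal equation to a model by making the data vary slowly in $\log|x|$ follows \cite{El}. Solving backward from a multiscale profile follows \cite{CMZ}. Turning a large deformation of the flow into norm growth by adding a high frequency packet follows \cite{BL}. The last step of the proof of Theorem \ref{thm3} uses the kinetic formulation of \cite{LPT}.
\medskip

Section \ref{sec2} contains the proof of Theorem \ref{thm1}. Section \ref{sec3} provides estimates along characteristics, and Section \ref{sec4} treats the backward evolution of the spiral. Theorems \ref{thm2} and \ref{thm3} are proved in Section \ref{sec5}.
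\medskip

{\bf Notation.} We set $\|u\|_{H^s}=\|(1-\partial_x^2)^{s/2}u\|_{L^2}$ and call a solution smooth if it is continuous with values in $H^\infty=\bigcap_sH^s$. The Hilbert transform $Hu(x)=\frac1\pi\,\mathrm{p.v.}\!\int\frac{u(y)}{x-y}dy$ has the symbol $-i\,\mathrm{sign}(k)$. The projection onto wave numbers $|k|\le d$ is denoted by $\Pi_d$. Variables used as subscripts denote derivatives. The symbols $\lesssim$, $\sim$ and $\OO$ have their usual meaning.

\section{Long time solutions}\label{sec2}

Let $u=\sum_\lambda u_\lambda$, with $u_\lambda=P_\lambda u$ and $\lambda\in\{1,2,4,\dots\}$, be an inhomogeneous Littlewood--Paley decomposition, and put
\[
\|u\|_{\cB}:=\sum_\lambda\lambda\|u_\lambda\|_{L^\infty}.
\]
We have $P_\lambda(u\partial_xu)=u\partial_xu_\lambda-r_\lambda$ with $r_\lambda=[u,P_\lambda]\partial_xu$. By \cite[Lemma 2.100]{BCD}, for $s>0$,
\begin{equation}\label{comm}
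\sum_\lambda\lambda\|r_\lambda\|_{L^\infty}\lesssim\|u\|_\cB^2,\qquad
\Big(\sum_\lambda\lambda^{2s}\|r_\lambda\|_{L^2}^2\Big)^{1/2}\lesssim\|u\|_\cB\|u\|_{H^s}.
\end{equation}
On the plane $k_1+k_2+k_3=0$ we define
\[
b:=-\frac{n(k_1)+n(k_2)+n(k_3)}{3\tanh(k_1)\tanh(k_2)\tanh(k_3)},\qquad n(k):=k(1+k^2)^s .
\]
The numerator vanishes on the three lines $k_j=0$, so $b$ is smooth. Let $\mathcal T$ be the trilinear form with symbol $b$, normalized so that the symbol $1$ corresponds to $\int f_1f_2f_3\,dx$. Our energy is
\[
\mathcal E_s:=\|u\|_{H^s}^2+\mathcal T(u,u,u).
\]

\begin{lemma}\label{lemE}
For $s>0$ and smooth solutions of \eqref{eq},
\[
\big|\mathcal E_s-\|u\|_{H^s}^2\big|\lesssim\|u\|_\cB\|u\|_{H^s}^2,\qquad
\Big|\frac d{dt}\mathcal E_s\Big|\lesssim\|u\|_\cB^2\|u\|_{H^s}^2 .
\]
\end{lemma}

\textbf{Proof.}
By symmetry we need only consider $\mathcal T(u_{\lambda_1},u_{\lambda_2},u_{\lambda_3})$ with $\lambda_1\le\lambda_2\le\lambda_3\lesssim\lambda_2$. In the corresponding frequency region,
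\[
|\partial_{k_1}^i\partial_{k_2}^jb|\lesssim\lambda_1^{1-i}\lambda_2^{2s-j}.
\]
This is clear if $\lambda_2\lesssim1$ or $\lambda_1\sim\lambda_2$. If $\lambda_1\ll\lambda_2$, we write the numerator as $k_1\big((1+k_1^2)^s-\int_0^1n'(k_2+\theta k_1)d\theta\big)$ and use that $k/\tanh(k)$ is a symbol of order one. After multiplying $b$ by slightly enlarged cut-off functions, we may therefore replace $\mathcal T$ in this term by
\[
\mathcal T'(f_1,f_2,f_3)=\iiint\kappa(y_1,y_2)f_1(x-y_1)f_2(x-y_2)f_3(x)\,dx\,dy_1dy_2,
\]
where $\iint(1+\lambda_1|y_1|+\lambda_2|y_2|)|\kappa|\lesssim\lambda_1\lambda_2^{2s}$. Thus
\begin{equation}\label{tri}
|\mathcal T'(f_1,f_2,f_3)|\lesssim\lambda_1\lambda_2^{2s}\|f_1\|_{L^\infty}\|f_2\|_{L^2}\|f_3\|_{L^2},
\end{equation}
and summation gives the first estimate.

The derivative of $\|u\|_{H^s}^2$ is the cubic form with symbol $\frac i3\sum n(k_j)$. Since $\sum\tanh(k_j)=-\prod\tanh(k_j)$, it cancels the contribution of $K_0u$ to the derivative of $\mathcal T(u,u,u)$. In the remaining terms, one argument of $\mathcal T'$ is replaced by $r_\lambda-u\partial_xu_\lambda$. The terms with $r_\lambda$ are bounded by \eqref{comm} and \eqref{tri}. For the other three, let $f_j=u_{\lambda_j}$ and integrate by parts in $x$. Up to its sign, their sum is the integral of $\kappa$ against
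\[
(u(x-y_1)-u(x))f_1'f_2f_3+(u(x-y_2)-u(x))f_1f_2'f_3-u_x(x)f_1f_2f_3 .
\]
By Bernstein's inequality, this is bounded by $\|u_x\|_{L^\infty}$ times the right-hand side of \eqref{tri}. Summation gives the second estimate.
\qed
\medskip

Let $S_N$ be a smooth Fourier cut-off whose symbol equals one for $|k|\le N$ and vanishes for $|k|\ge2N$.

\begin{lemma}\label{lemS}
For $N\ge1$ we have $\|S_Ne^{tK_0}f\|_{L^6_tL^\infty_x}\lesssim e^N\|f\|_{L^2}$.
\end{lemma}

\textbf{Proof.}
We have $|\tanh'''(k)|\gtrsim1$ for $|k|\le\frac12$, and $|\tanh''(k)|\gtrsim e^{-4N}$ for $\frac12\le|k|\le2N$. Hence the kernel of $S_N^2e^{tK_0}$ is $\OO(e^{2N}|t|^{-1/3})$, by van der Corput's lemma for $|t|\ge1$ and trivially for $|t|\le1$. The $TT^*$ argument and the Hardy--Littlewood--Sobolev inequality give the assertion.
\qed
\medskip

\textbf{Proof of Theorem \ref{thm1}.}
By the local theory and the symmetry $u(x,t)\mapsto u(-x,-t)$, it suffices to treat smooth solutions and $t\ge0$. Suppose that $\|u\|_{H^s}\le3\eps$ on $[0,T]$, where $T\le a\Theta_s(\eps)$ and $a\le1$. Let $L=\log(1/\eps)$ and choose a dyadic $N\in[L/24,L/12]$. Then
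\[
\|u\|_\cB\lesssim N\|S_Nu\|_{L^\infty}+N^{3/2-s}\eps .
\]
On an interval $I'\subset[0,T]$ of length at most $1/\eps$ we have $\|u\partial_xu\|_{L^1(I',L^2)}\lesssim\eps$. Duhamel's formula, Lemma \ref{lemS} and H\"older's inequality give
\[
\int_{I'}\|S_Nu\|_{L^\infty}^2dt\lesssim\eps^{-2/3}e^{2N}\eps^2\le\eps^{7/6}.
\]
Since $\OO(\eps^{-1}L^{2s-3})$ such intervals cover $[0,T]$,
\[
\int_0^T\|u\|_\cB^2\,dt\lesssim L^{2s-1}\eps^{1/6}+a .
\]
For small $a$ and $\eps$, Lemma \ref{lemE} and Gronwall's inequality show that the norms in $H^s$ and in $H^{s'}$ at most double on $[0,T]$. A continuity argument completes the proof.
\qed

\section{The estimates along characteristics}\label{sec3}

From now on we work with the rescaled equation
\begin{equation}\label{eqK}
u_t+uu_x=Ku=Hu+f,\qquad \widehat K(k)=-i\tanh(\Lambda k),\qquad f:=(K-H)u,
\end{equation}
where $\Lambda\ge1$. If $u$ solves \eqref{eqK}, then $u^\Lambda(x,t):=\Lambda^{-1}u(\Lambda x,t)$ solves \eqref{eq}, and
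\begin{equation}\label{scale}
\|u^\Lambda\|_{H^s}\le\Lambda^{s-3/2}\|u\|_{H^s}.
\end{equation}
For a smooth solution $u$, let $X(a,t)$ be the flow, $X_t=u(X,t)$, $X(a,0)=a$. We define the following functions of $(a,t)$:
\begin{gather*}
J=X_a=e^\sigma,\qquad g=J^{-2},\qquad z=w+ih=(u_x+iHu_x)\circ X,\\
m=J^2z_a,\qquad \phi=(f_x+iHf_x)\circ X .
\end{gather*}
Note that $\sigma_t=w$. With $q(x,y)=\frac{u(x)-u(y)}{x-y}$ and $x=X(a,t)$, we also put
\[
\cA=\frac1\pi\,\mathrm{p.v.}\!\int\frac{q^2}{x-y}\,dy,\qquad
\cG=\frac{3J^3}\pi\int\frac{(q-w)^2}{(x-y)^2}\,dy,\qquad R=-w^2-i\cA+\phi .
\]

\begin{lemma}\label{lemId}
We have
\begin{gather}
z_t=-iz+R,\qquad(\sigma+h)_t=\Im R,\qquad \cA_a=2wh_a-g\cG,\label{id1}\\
m_t=-im+i\cG+J^2\phi_a,\label{id2}\\
(X+Hu\circ X)_t=\frac1{2\pi}\int q^2\,dy+Hf\circ X.\label{id3}
\end{gather}
\end{lemma}

\textbf{Proof.}
Fix $x$ and let $\Delta(y)=u(y)-u(x)$. The function $C_n=H\partial_x^n(u^2/2)-uH\partial_x^nu$ has at $x$ the value $\frac12H(\partial_y^n\Delta^2)(x)$. Integration by parts gives $C_1=-\frac1{2\pi}\int q^2dy$ and $C_2=\cA$. Applying $H$, $\partial_x$ and $H\partial_x$ to \eqref{eqK}, we obtain \eqref{id3} and the first two identities in \eqref{id1}.

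Next, $\partial_xC_2=C_3-wHu_{xx}$. Insert $\Delta=v+w(y-x)$ in $C_3$. Since $\int u_{xxx}=0$, we get
\[
C_3=3wHu_{xx}+\tfrac12H(\partial_y^3v^2)=3wHu_{xx}-\frac3\pi\int\frac{v^2}{(x-y)^4}\,dy .
\]
This is the third identity in \eqref{id1}. Differentiating the first one in $a$ now gives \eqref{id2}.
\qed
\medskip

For the rest of this section, $u$ is a smooth solution on a compact interval $I\ni0$, and
\begin{equation}\label{stand}
0<\eta\le\delta,\qquad\Lambda\ge\frac2\delta\log\frac1\eta,\qquad|t|\le\delta\eta^{-2}\text{ on }I,\qquad\Pi_1u(0)=0 .
\end{equation}
We first show that $f$ is harmless. Let $\Phi(t):=\int_0^te^{it'}\partial_x^2(f+iHf)\,dt'$.

\begin{lemma}\label{lemf}
Suppose that $\|u\|_{H^1}\le C\eta$ on $I$ and that $\delta$ is small in terms of $C$. Then
\[
\|f\|_{H^4}\lesssim\eta^2,\qquad\|\Phi\|_{H^2}\lesssim\delta\eta\qquad\text{on }I,
\]
with constants depending only on $C$.
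\end{lemma}

\textbf{Proof.}
The symbol of $D:=K-H$ has modulus $1-|\tanh(\Lambda k)|\sim e^{-2\Lambda|k|}$. Hence $\|(1-\Pi_\delta)f\|_{H^4}\lesssim\eta^3$, and it suffices to estimate $\Pi_1f$ and $\Pi_\delta\Phi$ in $L^2$. Let $F(t)$ be the supremum of $\|f\|_{L^2}$ between the times $0$ and $t$. Then $F(0)\lesssim\eta^3$.

We have $f_t=Kf-\frac12D\partial_x(u^2)$. Split $u=u^\flat+u^\sharp$ with $u^\flat=\Pi_{1/\Lambda}u$. Then $\|u^\flat\|_{L^2}\lesssim F$, and $|\widehat D(k)|\sim|\widehat D(k')|$ for $|k-k'|\le1/\Lambda$. Therefore
\[
\big\|\Pi_1D\partial_x\big(u^2-(u^\sharp)^2\big)\big\|_{L^2}\lesssim F^2 .
\]
We remove $(u^\sharp)^2$ by the normal form of \cite{DH}. The multipliers $K^\sharp=K^{-1}(1-\Pi_{1/\Lambda})$ and $\Pi_1K^{-1}\partial_x$ are bounded uniformly in $\Lambda$. Put
\[
\mathcal N=-\tfrac12K^{-1}\partial_x(K^\sharp u)^2,\qquad\mathcal C(u_1,u_2,u_3)=K^\sharp u_1\cdot K^\sharp\partial_x(u_2u_3).
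\]
The addition theorem for $\tanh$ gives $K(v^2)-2vKv=K((Kv)^2)$. Hence
\[
(\partial_t-K)\,\Pi_1(f+D\mathcal N)=\tfrac12D\,\Pi_1K^{-1}\partial_x\,\mathcal C(u,u,u)+\OO_{L^2}(F^2),
\]
and $\|\Pi_1D\mathcal N\|_{L^2}\lesssim\eta^2$. If $|k_1+k_2+k_3|\le1$, then $|k_2+k_3|\le\min(1+|k_1|,|k_2|+|k_3|)$. So $\Pi_1\mathcal C$ is bounded into $L^2$ if any one argument lies in $L^2$ and the other two lie in $H^1$.

The functions $u_\pm=\frac12(u\pm iHu)$ satisfy $\partial_tu_\pm=\mp iu_\pm+\OO_{L^2}(\eta^2+F)$. Thus $\Pi_1\mathcal C(u,u,u)$ is a sum of eight terms $\mathcal C'=\OO_{L^2}(\eta^3)$, each of which satisfies
\[
(\partial_t+ij)\mathcal C'=\OO_{L^2}(\eta^4+\eta^2F)\qquad\text{for some }j\in\{\pm1,\pm3\}.
\]
The symbol of $D(K+ij)^{-1}$ has modulus at most one. Integration by parts in Duhamel's formula yields
\[
F\lesssim\eta^2+\delta\eta^{-2}(F^2+\eta^2F+\eta^4),
\]
and $F\lesssim\eta^2$ follows by continuity.

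Finally, $e^{it}(f+iHf)=\partial_t(2e^{it}u_+)+\frac12(1+iH)\partial_x(e^{it}u^2)$. The first term contributes $\OO(\delta^2\eta)$ to $\Pi_\delta\Phi$. The products $u_+^2$, $u_+u_-$, $u_-^2$ oscillate with even frequencies, so integration by parts gives $\|\int_0^te^{it'}u^2dt'\|_{L^1}\lesssim\eta^2+\eta^3|t|\lesssim\delta\eta$. This bounds the second term.
\qed
\medskip

We now show that $m$ essentially rotates, scale by scale. Let
\[
r=r(a)=\min(|a|,1),\qquad \ell=\ell(a,b)=\max\Big(\frac{r(a)}{r(b)},\frac{r(b)}{r(a)}\Big).
\]
Let $\vartheta=\vartheta(r)>0$ be a weight with $\vartheta(1)=\eta$ and $\vartheta(r(b))\le\ell^{1/20}\vartheta(r(a))$. We assume that at $t=0$
\begin{equation}\label{data}
r|z_a|\le C_0\vartheta,\qquad\|u\|_{L^2}+\|z_a\|_{L^2(|a|\ge1)}\le C_0\eta .
\end{equation}
The local amplitude, the total amplitude and the accumulated interaction are measured by
\[
E=g\vartheta,\qquad Z(a,t)=\sup_{r(b)\ge r(a)}(|z|+E)(b,t),\qquad
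\Gamma(a,t)=\sup_{t'}E(a,t')+\Big|\int_0^tEZ\,dt'\Big|,
\]
where $t'$ ranges between $0$ and $t$.

\begin{lemma}\label{lemA}
There is $c_0=c_0(C_0)>0$ with the following property. If \eqref{stand} and \eqref{data} hold, $\delta\le c_0$, and $\Gamma\le c_0$ on $\R\times I$, then on $I$
\begin{gather}
r|e^{it}m-m(a,0)|\lesssim(\Gamma+\delta)\vartheta,\qquad r|\sigma_a|\lesssim\Gamma,\qquad r\cG\lesssim\vartheta E,\qquad|\phi|\lesssim\eta^2,\label{A1}\\
|\sigma|\lesssim\delta,\quad|z|\lesssim\eta,\quad|\cA|\lesssim\eta^2\quad\text{for }|a|\ge1,\qquad\|m\|_{L^2(|a|\ge1)}\lesssim\eta,\label{A2}\\
|a|^{1.01}\lesssim|X(a,t)-X(0,t)|\sim|a|J\lesssim1\quad\text{for }|a|\le1.\label{A3}
\end{gather}
The constants depend only on $C_0$.
\end{lemma}

\textbf{Proof.}
By continuity in time, it suffices to assume the bounds
\begin{gather*}
r|m|\le2C_0\vartheta,\qquad\|m\|_{L^2(|a|\ge1)}\le2C_0\eta,\\
r|\sigma_a|\le\tfrac1{100},\qquad|\sigma(a)-\sigma(-a)|\le1,\qquad|\sigma|\le1\ \text{ for }|a|\ge1,
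\end{gather*}
and to improve them. They imply $J(b)\lesssim\ell^{1/100}J(a)$ and $E(b)\lesssim\ell^{1/10}E(a)$, as well as \eqref{A3}.

\emph{Step 1: differences and means.} Let $\nu=|a-b|/r(a)$. Let $Y>0$ satisfy $Y(b)\lesssim\ell^pY(a)$, where $p\in\{\frac1{10},\frac15\}$. We say that $F$ is controlled by $Y$ if
\[
r|F_a|\lesssim Y,\qquad|F(a)-F(-a)|\lesssim Y(a)\ \text{ for }|a|\le1,\qquad|F|\lesssim Y\ \text{ for }|a|\ge1 .
\]
Then $|F(b)-F(a)|\lesssim Y(a)\min(1,\nu)\ell^p$, by integrating $F_a$ and crossing the origin at most once. For $|p'|\le\frac12$, the mean of $\ell(a,\cdot)^{p'}$ between $a$ and $b$ lies between constant multiples of $(1+\nu)^{-|p'|}$ and $(1+\nu)^{|p'|}$. Consequently
\begin{equation}\label{br}
[F]_{ab}:=\frac{\int_a^b(F(c)-F(a))J(c)\,dc}{X(b)-X(a)}=\OO\big(Y(a)\min(1,\nu)(1+\nu)^{p+0.02}\big).
\end{equation}

\emph{Step 2: $z$ is controlled by $E$.} Clearly $r|z_a|\lesssim E$. On the two half-lines $|a|\ge1$, we interpolate between the $L^2$-bounds for $u+iHu$ and for its second derivative. This gives $\|z\|_{H^1(|a|\ge1)}\lesssim\eta$.

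For the jump across the origin, let $x_0=X(0)$, $|a|\le1$ and $d=|X(a)-X(-a)|$. Regard $z$ as a function of $x$. Then
\[
\zeta(x)=\frac{(x-x_0)\,\partial_xz}{1-i(x-x_0)}
\]
is bounded and holomorphic in the upper half-plane. On the real line,
\[
|\zeta|\lesssim E(a)\big(|x-x_0|^{1/2}d^{-1/2}+|x-x_0|^{-1/2}d^{1/2}\big).
\]
Poisson's formula gives $|\zeta|\lesssim E(a)$, and hence $|\partial_xz|\lesssim E(a)/d$, on the semicircle joining $X(-a)$ to $X(a)$. Thus $|z(a)-z(-a)|\lesssim E(a)$.

It follows that $Z(b)\lesssim\ell^{1/10}Z(a)$, that $|z|\lesssim\eta r^{-1/10}$, and that $\|u\|_{H^1}\lesssim\eta$. So Lemma \ref{lemf} applies.

\emph{Step 3: $R$ is controlled by $EZ$.} We have $q(X(a),X(b))-w(a)=[w]_{ab}$. Hence $\cG=\cQ(w,w)$, where
\[
\cQ(F,\tilde F)(a):=\frac3\pi J(a)^3\int\frac{[F]_{ab}[\tilde F]_{ab}}{(X(a)-X(b))^2}J(b)\,db .
\]
From \eqref{br} and
\begin{equation}\label{int}
\int\frac{\min(1,\nu)^2(1+\nu)^{1/2}\,\ell^{1/5}}{|a-b|^2}\,db\lesssim\frac1{r(a)}
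\end{equation}
we get $r\cG\lesssim J^2E^2=\vartheta E$. Then \eqref{id1} gives $r|\cA_a|\lesssim EZ$. For $|a|\ge1$ we have $|\cA|\lesssim\eta^2$, because $q=w+\OO(\eta|x-y|)$ near $y=x$ and $|q|\lesssim\eta/|x-y|$ elsewhere.

For the jump, let $x=X(a)$ and $x'=X(-a)$. At both points $\xi\in\{x,x'\}$ we have $h=\frac1\pi\mathrm{p.v.}\!\int\frac{q(\xi,y)}{\xi-y}dy$, and therefore
\[
\cA=2w(a)h+\frac1\pi\,\mathrm{p.v.}\!\int\frac{(q(\xi,y)-w(a))^2}{\xi-y}\,dy,
\]
with a principal value also at infinity. By Step 2, $|u_x(\xi)-w(a)|\lesssim E$, and $|q(\xi,y)-u_x(\xi)|\lesssim E\min(\nu',\nu'^{1/5})$ with $\nu'=|\xi-y|/d$. So the region $|y-x|\le2d$ contributes $\OO(E^2)$ to each integral. Outside this region we use
\[
q(x,y)-q(x',y)=\frac{x-x'}{x-y}\big(q(x,x')-q(x',y)\big),
\]
which shows that the two integrands differ by $\OO(E^2d^{-1}\nu'^{-8/5})$. Hence $|\cA(a)-\cA(-a)|\lesssim EZ$.

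By Step 2, $w^2$ is controlled by $EZ$. So is $\phi$, by Lemma \ref{lemf} and $EZ\gtrsim\eta^2r^{1/10}$. This proves the claim, and in particular $|R|\lesssim\eta^2r^{-1/5}$. Integrating $(\sigma+h)_t=\Im R$, we obtain
\[
r|\sigma_a|+|\sigma(a)-\sigma(-a)|\lesssim\Gamma,\qquad|\sigma|\lesssim\eta+\eta^2|t|\lesssim\delta\ \text{ for }|a|\ge1 .
\]
This improves the assumptions on $\sigma$.

\emph{Step 4: the term $\cG$ in \eqref{id2}.} Put
\[
P=-\tfrac14\cQ(z,z)+\tfrac12\cQ(z,\bar z)+\tfrac1{12}\cQ(\bar z,\bar z).
\]
Since $z_t=-iz+R$, the remainder $P'=P_t+iP-i\cG$ consists of two kinds of terms. In the first kind, one argument of $\cQ$ is $R$ or $\bar R$. In the second kind, the time derivative falls on a factor $J$ or $X(a)-X(b)$. This produces a factor $w(a)$, $w(b)$, $w(c)$ or $q$, where $|w(c)|\lesssim Z(a)\ell(a,c)^{1/10}$ and $|q|\lesssim Z(a)(1+\nu)^{0.12}$. By \eqref{br} and \eqref{int},
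\[
r|P|\lesssim\vartheta E,\qquad r|P'|\lesssim\vartheta EZ,\qquad\text{so that}\qquad r\Big|\int_0^te^{it'}\cG\,dt'\Big|\lesssim\vartheta\Gamma .
\]
Every term in $P$ and $P'$ contains an unchanged factor $[z]_{ab}$ or $[\bar z]_{ab}$. For $|a|\ge1$, this factor is $\OO(\min(1,\nu)z^*(a))$. Here $z^*$ is the sum of the Hardy--Littlewood maximal functions, in the variable $x$, of $z$ and of the restriction of $\partial_xz$ to $|a|\ge\frac12$. So $|P|\lesssim\eta z^*$ and $|P'|\lesssim\eta^2z^*$ for $|a|\ge1$. Since $\|z^*\|_{L^2(|a|\ge1)}\lesssim\eta$, the integral $\int_0^te^{it'}\cG\,dt'$ is $\OO(\delta\eta)$ in $L^2(|a|\ge1)$.

\emph{Step 5: the term $J^2\phi_a$ in \eqref{id2}.} Let $\hat J=J^3(1+3h)$ and $\hat X=X+Hu\circ X$. Then $\hat J_t=3J^3(\Im R+3wh)=\OO(\eta^2r^{-1/4})$. By \eqref{id3} and Hardy's inequality, $\hat X_t=\OO(\eta^2)$. Hence
\[
e^{it}J^2\phi_a=J^3\Phi_t(X)=\partial_t\big(\hat J\,\Phi(\hat X)\big)+r^{-1/4}\OO\big(\eta(\Phi_t)^\circ+\eta^2\Phi^\circ\big),
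\]
where $F^\circ(a)=\sup_{|x-X(a)|\le1}(|F|+|F_x|)$. The norms of $F^\circ$ in $L^\infty$ and in $L^2(|a|\ge1)$ are $\OO(\|F\|_{H^2})$. By Lemma \ref{lemf}, $\int_0^te^{it'}J^2\phi_a\,dt'$ is pointwise $\OO(\delta\eta r^{-1/4})=\OO(\delta\vartheta/r)$, and it is $\OO(\delta\eta)$ in $L^2(|a|\ge1)$.

Steps 4 and 5 give the first estimate in \eqref{A1} and improve both assumptions on $m$.
\qed

\section{The construction of the initial data}\label{sec4}

Let $\beta>0$ be a small absolute constant. The implicit constants in this section do not depend on $\beta$ or on the parameters below. The spiral, its radius and its time scale are
\[
c(\rho)=e^{(\beta+i)\rho},\qquad\alpha(\rho)=e^{\beta\rho},\qquad y(\rho)=\frac{2\beta}{\alpha(\rho)^2}.
\]
We take parameters $\omega,\rho_0,\rho_1,\mu,\Lambda$ and $t_1\in\R$ such that, with $\alpha_j=\alpha(\rho_j)$ and $\eta:=\omega\alpha_0$,
\begin{equation}\label{par}
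0<\omega\le\beta,\qquad\rho_0\le\rho_1-1,\qquad0\le\mu\le\alpha_1\le\beta,\qquad\Lambda=\frac2\omega\log\frac1\eta .
\end{equation}
Put $r_1=e^{-(\rho_1-\rho_0)/\omega}$ and $r_2=r_1e^{-1/\omega}$. Fix a smooth function $\chi$ with $\chi(k)=0$ for $k\le1$ and $\chi(k)=1$ for $k\ge2$. Fix also a real Schwartz function $\psi$ with $\psi(0)=1$ and Fourier support in $1\le|k|\le2$. We solve \eqref{eqK} with the datum
\begin{equation}\label{u0}
u(x,0)=U_0(x)+\mu r_2\,(e^{-t_1H}\psi)(x/r_2),
\end{equation}
where $e^{tH}=\cos t+H\sin t$ and
\[
U_0(x)=\omega\Re\int_0^\infty A(k)\,\frac{e^{ikx}}{ik^2}\,dk,\qquad A(k)=c(\rho_0+\omega\log k)\,\chi(k)\,(1-\chi(r_1k)).
\]
On each of the two intervals $r_1\le|a|\le1$ we use the variable
\[
\rho=\rho_0+\omega\log(1/|a|)\in[\rho_0,\rho_1],\qquad\partial_\rho=-\frac a\omega\,\partial_a .
\]
We choose $\delta=\omega$ and the weight
\[
\vartheta(r)=\begin{cases}\omega\alpha(\rho)&\text{for }r\ge r_1,\\[1mm]
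\max\big\{\omega\alpha_1(r/r_1)^{1/20},\ \mu\min(r/r_2,r_2/r)^{1/20}\big\}&\text{for }r\le r_1 .\end{cases}
\]
It is admissible in Lemma \ref{lemA}, because $e^{-1/(20\omega)}\le\omega$ for small $\beta$.

\begin{lemma}\label{lemD}
The datum \eqref{u0} satisfies \eqref{data} with an absolute constant $C_0$. For $r_1\le|a|\le1$,
\begin{equation}\label{spiral}
|z_\rho(a,0)-c(\rho)|\lesssim\alpha\theta,\qquad\theta:=\omega+|a|+(r_1/|a|)^{1/2}.
\end{equation}
\end{lemma}

\textbf{Proof.}
First let $\mu=0$. Then $z_a=i\omega\int Ae^{ika}dk$ and $z_\rho=\int A'e^{ika}dk$, where
\[
|kA'|+|k^2A''|\lesssim\alpha_0k^{\omega\beta}\big(\omega+\mathbf 1_{[1,2]}(k)+\mathbf 1_{[1,2]}(r_1k)\big).
\]
We split the integral for $z_\rho$ at $k=1/|a|$. Replacing $e^{ika}$ by $1$ in the first part gives $A(1/|a|)=c(\rho)+\OO(\alpha|a|)$, with an error $\OO(\alpha\theta)$. The second part is $\OO(\alpha\theta)$ after one integration by parts. This proves \eqref{spiral}. Moreover $|z_a|\lesssim\omega\alpha_1/r_1$ everywhere, $|z_a|\lesssim\eta/a^2$ for $|a|\ge1$, and $\|U_0\|_{L^2}\lesssim\eta$. This proves \eqref{data}.

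The second term in \eqref{u0} contributes $\OO(\mu\min(|a|/r_2,r_2/|a|))$ to $|az_a|$, and $\OO(\mu r_2)$ to the $L^2$-norm. Since $\mu r_2\le\eta$ and $\mu r_2/|a|\le\omega\alpha\theta$ for $r_1\le|a|\le1$, both assertions persist.
\qed

\begin{lemma}\label{lemB}
Let $T=y(\rho_0)=2\beta\omega^2\eta^{-2}$. The solution with datum \eqref{u0} exists on $[-T,0]$, and
\begin{gather}
J(0,-T)\gtrsim e^{3\beta(\rho_1-\rho_0)/4},\label{B1}\\
\|u(-T)\|_{H^s}\le C(s,\beta,\omega)\,\eta\qquad\text{for }s<\tfrac32+\tfrac13\beta\omega.\label{B2}
\end{gather}
\end{lemma}

\textbf{Proof.}
Let $\tau=-t$. For $|a|\le r_1$ we set $\alpha=\alpha_1$ and $y=y(\rho_1)$. We assume
\begin{equation}\label{boot}
\Gamma\le c_0\ \text{ everywhere},\qquad g\le20\,(1+\tau/y)^{-3/4}\ \text{ for }|a|\le1
\end{equation}
on an interval $0\le\tau\le\tau_1\le T$, and we improve both bounds. Lemma \ref{lemA} applies on this interval. For $|a|\ge1$ it gives $\Gamma\lesssim\omega$.

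Put $B=(\beta/(\tau+y))^{1/2}$. This function increases with $\rho$, and $\alpha_0\lesssim B\le\alpha\le\beta$. From \eqref{boot} and $d\rho=-dy/(2\beta y)$ we get
\begin{equation}\label{Bint}
g\alpha\lesssim B,\qquad\int_{\rho_0}^\rho g\alpha\,d\rho'\lesssim\frac B\beta,\qquad g\alpha B\lesssim\frac\beta y\Big(1+\frac\tau y\Big)^{-5/4}.
\end{equation}
Since $\omega\le\beta$, it follows that $\int_{\rho_0}^\rho g\alpha\theta\,d\rho'\lesssim B$.

\emph{Step 1: the slope for $r_1\le|a|\le1$.} Let $\gamma=\Gamma/\omega$. By \eqref{A1} and \eqref{spiral},
\begin{equation}\label{zrho}
z_\rho=ge^{-it}c+\OO\big(g\alpha(\theta+\Gamma)\big),\qquad|\sigma_\rho|\lesssim\gamma .
\end{equation}
Write $z=\tilde z+W$ with $\tilde z=ge^{-it}c/(\beta+i)$. Since $\tilde z_\rho=(\beta+i-2\sigma_\rho)\tilde z$, we have $|W_\rho|\lesssim g\alpha(\theta+\gamma)$. At $\rho=\rho_0$ we have $|W|\lesssim\alpha_0$.

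Let $\gamma^*(\xi)$ be the supremum of $\gamma$ over all points with $r_1\le|a|\le1$ and $\tau\le\min(\xi y,\tau_1)$. Since $y$ decreases with $\rho$, \eqref{Bint} gives
\[
Z+\int_{\rho_0}^\rho|W_\rho|\,d\rho'\lesssim B\big(1+\beta^{-1}\gamma^*(\tau/y)\big).
\]
We insert this in the definition of $\Gamma$ and use the last bound in \eqref{Bint}. The result is
\[
\gamma^*(\xi)\lesssim\beta+\int_0^\xi(1+\xi')^{-5/4}\gamma^*(\xi')\,d\xi' .
\]
By Gronwall's inequality,
\begin{equation}\label{ZB}
\gamma\lesssim\beta,\qquad Z+\int_{\rho_0}^\rho|W_\rho|\,d\rho'\lesssim B .
\end{equation}

\emph{Step 2: the expansion for $r_1\le|a|\le1$.} By \eqref{id1} and \eqref{A1},
\[
\cA_\rho=(wh)_\rho+\Im(\bar zz_\rho)+\OO(\omega g^2\alpha^2).
\]
Here
\[
\Im(\bar zz_\rho)=|\tilde z|^2+\Im\big((\overline W\tilde z)_\rho-\overline W_\rho\tilde z+\bar zW_\rho\big).
\]
Integrating and using \eqref{A2}, \eqref{Bint} and \eqref{ZB}, we find $\cA=\int_{\rho_0}^\rho g^2\alpha^2d\rho'+\OO(B^2)$. Put
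\[
\tilde g=e^{-2(\sigma+h)}=(1+\OO(\beta))\,g,\qquad S=\int_{\rho_0}^\rho\tilde g^2\alpha^2\,d\rho' .
\]
Then $S\lesssim B^2/\beta$, and the identity $(\sigma+h)_t=\Im R$ becomes
\begin{equation}\label{logg}
\partial_\tau\log\tilde g=-2S+\OO\Big(\frac\beta{\tau+y}\Big).
\end{equation}
Multiplying by $2S_\rho$ and integrating in $\rho$ gives the Riccati equation
\[
S_\tau=-2S^2+\OO\Big(\frac{\beta S}{\tau+y}\Big).
\]
Suppose that $\rho\ge\rho_0+1/\beta$. At $\tau=0$ we have $S\ge(1-\OO(\beta))(1-e^{-2})/y$, so $1/S\le2y$. As long as $1/S\le\frac52(\tau+y)$, we have $\partial_\tau(1/S)\le2+\OO(\beta)<\frac52$. Hence this bound persists, and \eqref{logg} gives $\partial_\tau\log\tilde g\le-\frac34(\tau+y)^{-1}$. Thus $g\le2(1+\tau/y)^{-3/4}$.

If $\rho\le\rho_0+1/\beta$, then $\tau/y\le e^2$, and \eqref{logg} gives $g\le2$. In both cases $g\le10(1+\tau/y)^{-3/4}$.

\emph{Step 3: the region $|a|\le r_1$.} Here $\vartheta\le\alpha_1$ and $\int_0^{r_1}\vartheta\,dr/r\lesssim\alpha_1$. Integrating $r|z_a|\lesssim g\vartheta$ and using \eqref{ZB} at $|a|=r_1$, we get $Z\lesssim B$. Then \eqref{Bint} and $\alpha_1\le\beta$ give $\Gamma\lesssim\beta\vartheta/\alpha_1\le\beta$. By \eqref{A1}, $\int_{-r_1}^{r_1}|\sigma_a|\,da\lesssim\beta$. Hence $g\le15(1+\tau/y)^{-3/4}$.

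For small $\beta$ we have improved \eqref{boot}, and $\|u_x\|_{L^\infty}\lesssim\beta$. So the solution exists and satisfies \eqref{boot} up to $\tau=T$. This implies \eqref{B1}.

\emph{Step 4: the norm at $\tau=T$.} For $r\ge r_1$, \eqref{boot} gives
\[
E\lesssim\omega\alpha\,(y/T)^{3/4}=\eta\,r^{\beta\omega/2}.
\]
For $r\le r_1$ the bound $E\le C(\omega)\eta r^{\beta\omega/2}$ follows from $\vartheta\le\alpha_1(r/r_2)^{1/20}$. With $x_0=X(0,-T)$ and $\kappa=\beta\omega/3$, estimates \eqref{A1} and \eqref{A3} yield
\[
|u_{xx}(x)|\le C(\omega)\,\eta\,|x-x_0|^{\kappa-1}\qquad\text{for }x=X(a,-T),\ |a|\le1 .
\]
Outside this bounded interval, $u_{xx}$ is $\OO(\eta)$ in $L^2$ by \eqref{A2}. So $u_{xx}/\eta$ is bounded in $L^p+L^2$ whenever $1-\kappa<1/p<1$. The embedding $L^p\subset H^{1/2-1/p}$ and the conservation of the $L^2$-norm give \eqref{B2}.
\qed

\section{Growth and breakdown}\label{sec5}

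Both remaining proofs add a narrow bump to a smooth solution $U$ of \eqref{eqK}. Let $x_0(t)$ be a characteristic of $U$, and let $J_0(t)$ be the Jacobian along it, equal to $1$ at the initial time. If $u$ is a second smooth solution and $\mu,d>0$, we write
\[
u=U+\frac{\mu d}{J_0}\,V(\xi,t),\qquad x=x_0+dJ_0\xi .
\]
Then
\begin{equation}\label{V}
V_t+\mu J_0^{-2}VV_\xi+(bV)_\xi=K'V,\qquad b(0,t)=0,\qquad b_\xi=U_x(x)-U_x(x_0),
\end{equation}
where $K'$ has the symbol $-i\tanh(\Lambda k/(dJ_0))$. For $V_1=e^{(t-t_1)H}\psi$ we obtain
\begin{gather}
\frac d{dt}\|V\|_{L^2}^2=-\int b_\xi V^2\,d\xi,\label{V1}\\
\frac d{dt}\int VV_1\,d\xi=\int\Big(\big(bV+\tfrac12\mu J_0^{-2}V^2\big)\partial_\xi V_1+V(H-K')V_1\Big)d\xi .\label{V2}
\end{gather}

\textbf{Proof of Theorem \ref{thm2}.}
Suppose that the assertion fails for some $M$ and $\eps$. By the local theory and time reversal, all smooth solutions of \eqref{eq} with $\|u(0)\|_{H^s}\le\eps$ then exist for $|t|\le M^N\Theta_s(\eps)$, and their norms grow at most by the factor $M$.

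Let $U$ be the solution of Lemma \ref{lemB} with $\omega=\beta$, $\mu=0$ and $\rho_1-\rho_0=C\log M$. By \eqref{B1}, we can choose $C=C(s)$ so that $J(0,-T)\ge2^{s+3}M$. We have $\|U_0\|_{H^s}\lesssim\eta r_1^{-s}$, hence $\|U_0\|_{H^s}\le M^{N_1}\eta$ with $N_1=N_1(s)$. We determine $\rho_0$ by
\[
\eta^{-2}=M^N\Theta_s(\eps).
\]
Then $T\le M^N\Theta_s(\eps)$ and $\Lambda\lesssim N\log M\log(1/\eps)$. If $N$ is large in terms of $s$, then $\alpha_1\le\beta$, and \eqref{scale} gives $\|U^\Lambda(0)\|_{H^s}\le\eps/(2M)$. Our assumption implies $\|U^\Lambda(-T)\|_{H^s}\le\eps/2$.

We apply \eqref{V} to the solution $U^\Lambda$ of \eqref{eq}, with the initial time $t_1=-T$ and the characteristic that reaches $0$ at $t=0$. Then $J_0(0)^{-1}=J(0,-T)$. Let $V(-T)=\psi$ and $\mu=\frac13\eps d^{s-3/2}/\|\psi\|_{\dot H^s}$, and let $d\to0$ with everything else fixed. For small $d$ we have $\|u(-T)\|_{H^s}\le\eps$. So $u$ exists up to $t=0$, and $\|u(0)\|_{H^s}\le M\eps$.

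By \eqref{V1}, $V$ is bounded in $L^2$. Since $\mu\to0$ and $|b|\le C_Ud\,\xi^2$, identity \eqref{V2} gives $\int VV_1\,d\xi\to\|\psi\|_{L^2}^2$. The Fourier support of $V_1$ then implies $\|V\|_{\dot H^s}\ge2^{-s}\|\psi\|_{\dot H^s}-o(1)$. Therefore
\[
\|u(0)-U^\Lambda(0)\|_{\dot H^s}\ge\tfrac13\eps\,2^{-s}J(0,-T)^{s+1/2}-o(1)\ge\tfrac83M\eps-o(1).
\]
This is a contradiction.
\qed
\medskip

For Theorem \ref{thm3} we follow the spiral forward in time. In view of \eqref{zrho}, the limit $\omega\to0$, $\rho_0\to-\infty$ leads to the model
\begin{equation}\label{model}
\sigma_t(\rho,t)=\int_{-\infty}^\rho e^{-2\sigma}p\,d\rho',\qquad\sigma(\rho,0)=0,\qquad p:=e^{\beta\rho}\cos(\rho-t).
\end{equation}
We regard it as an ordinary differential equation in the bounded continuous functions on $(-\infty,\bar\rho]$, where $\alpha(\bar\rho)=\beta$. Its solution is smooth, and all its derivatives are $\OO(\alpha)$ as $\rho\to-\infty$, locally uniformly in $t$. Put $G(\rho,t)=\int_0^te^{-2\sigma}dt'$.

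\begin{lemma}\label{lemM}
The solution of \eqref{model} has a finite maximal time of existence $t_*$. There is $\rho_1\le\bar\rho$ such that $G(\rho_1,t)\to\infty$ as $t\to t_*$.
\end{lemma}

\textbf{Proof.}
In this proof, let $g=e^{-2\sigma}$ and $z=w+ih=e^{-it}\int_{-\infty}^\rho gc\,d\rho'$. Then $w=\sigma_t$ and
\begin{equation}\label{mod1}
(\sigma+h)_t=-\int_{-\infty}^\rho2wh_\rho\,d\rho'=-wh-\int_{-\infty}^\rho\Im(\bar zz_\rho)\,d\rho' .
\end{equation}
From $\sigma_{\rho t}=gp$ we get $(\sigma_{\rho\rho}+\sigma_\rho^2)_t=gp_\rho$ and $(w_t+w^2)_\rho=gp_t$. We add these identities, use $p_\rho+p_t=\beta p$, and integrate in both variables:
\begin{equation}\label{mod2}
-\sigma_\rho=\int_{-\infty}^\rho\sigma_\rho^2\,d\rho'-\beta\sigma+w-w(\rho,0)+\int_0^tw^2\,dt' .
\end{equation}

Suppose that the solution is global. Fix $\nu>0$ such that $\nu/\beta$ is small. For large $\bar t$, define $\rho_*$ by $\alpha(\rho_*)^2\,\bar t=\nu$. Consider the region $\rho\le\rho_*$, $t\le\bar t$. As long as $|\sigma|\le1$ and $|z|\le2\alpha$ there, \eqref{mod1} gives $|\sigma_\rho|\lesssim\alpha+\alpha^2\bar t\lesssim\nu$. Integration in $\rho$, by parts in the case of $z$, then yields
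\[
|\sigma|\lesssim\nu/\beta,\qquad z=\big(1+\OO(\nu/\beta)\big)\frac{e^{-it}c}{\beta+i}.
\]
By continuity these bounds hold in the whole region. Hence $\Im(\bar zz_\rho)\ge\alpha^2/2$, and \eqref{mod1} gives
\begin{equation}\label{mod3}
-\sigma(\rho_*,t)\ge\frac{\nu t}{8\beta\bar t}-4\alpha(\rho_*).
\end{equation}

Let $\Psi(t)=(1-t/\bar t)^2$ and $Y(\rho)=\int_0^{\bar t}\Psi'\sigma\,dt$. We average \eqref{mod2} with the probability density $-\Psi'$. Jensen's inequality and $\Psi w^2-\Psi'w\ge-\bar t^{\,-2}$ give
\[
Y'(\rho)\ge\int_{-\infty}^\rho Y'^2\,d\rho'+\beta Y-\frac1{\bar t}-\alpha(\rho).
\]
For large $\bar t$, \eqref{mod3} implies $\beta Y(\rho_*)\ge\nu/25$. Also $\rho_*+100/\nu\le\bar\rho$, and $1/\bar t+\alpha\le\nu/50$ on $[\rho_*,\rho_*+100/\nu]$. So $Y$ increases on this interval, and there
\[
Y'\ge Y_1:=\frac\nu{50}+\int_{\rho_*}^\rho Y'^2\,d\rho' .
\]
Thus $Y_1'\ge Y_1^2$, and $Y_1$ becomes infinite no later than $\rho_*+50/\nu$. This contradiction shows that $t_*<\infty$.

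For the second assertion, note that $|\sigma_\rho|\le\alpha G$. Hence $|G_\rho|\le\alpha G^2$, that is, $|(1/G)_\rho|\le\alpha$. So $\lim_{t\to t_*}1/G$ is continuous on $[-\infty,\bar\rho]$, with the value $1/t_*$ at $-\infty$. If it had no zero, then $G$ and hence $\sigma$ would be bounded, and the solution would extend beyond $t_*$.
\qed
\medskip

We fix this $\rho_1$, and we denote the solution of \eqref{model} by $\sigma^\infty$. Let $U$ be the solution of \eqref{eqK} with datum $U_0$.

\begin{lemma}\label{lemC}
Let $t_2<t_*$. If $\omega+\alpha_0$ is small, then $U$ exists on $[0,t_2]$. Along its characteristic $x_0(t)=X(0,t)$,
\begin{gather*}
|\log J_0(t)-\sigma^\infty(\rho_1,t)|\le C(\omega+\alpha_0),\\
|U_x(x)-U_x(x_0)|\le C\min\big(1,(|x-x_0|/r_1)^{1/20}\big),
\end{gather*}
where $C$ depends only on $\beta$ and $t_2$.
\end{lemma}

\textbf{Proof.}
We use the weight $\vartheta$ with $\mu=0$. It satisfies $\vartheta\le\omega$ and $\int_0^1\vartheta\,dr/r\lesssim1$. Assume that $\Gamma\le c_0$ and $|\sigma|\le1+\sup_{\rho,\,t\le t_2}|\sigma^\infty|$ up to some time. Then Lemma \ref{lemA} gives $r|z_a|\le C\vartheta$. Hence $Z\le C$ and $\Gamma\le C\omega$, and the second estimate holds.

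Extend $\rho(a)$ by $\rho_0$ for $|a|\ge1$ and by $\rho_1$ for $|a|\le r_1$. Integration of \eqref{zrho} gives
\[
\sigma_t=w=\int_{\rho_0}^{\rho(a)}e^{-2\sigma}p\,d\rho'+\OO(C\omega).
\]
Comparison with \eqref{model} and Gronwall's inequality yield $|\sigma(a,t)-\sigma^\infty(\rho(a),t)|\le C(\omega+\alpha_0)$. This improves both assumptions and proves the lemma.
\qed

\begin{lemma}\label{lemBreak}
There are $0<t_1<t_2<t_*$ and $0<\mu\le\alpha_1$ such that, whenever $\omega+\alpha_0$ is small enough, the smooth solution with datum \eqref{u0} does not exist on all of $[0,t_2]$.
\end{lemma}

\textbf{Proof.}
Fix $\kappa>0$ with $\psi(\kappa/4)<1/8$. Write $G(t)=G(\rho_1,t)$ and put $\mu=\kappa/(G(t_2)-G(t_1))$. By Lemma \ref{lemM}, we can make $t_2-t_1$, $\mu$ and $\mu G(t_1)$ as small as we wish, by choosing first $t_1$ and then $t_2$ close to $t_*$.

For such a choice, suppose that $u$ exists on $[0,t_2]$ along a sequence of parameters with $\omega+\alpha_0\to0$. We use \eqref{V} with $d=r_2$, so that $V(0)=V_1(0)$. Lemma \ref{lemC} gives
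\[
|b_\xi|\le C\min\big(1,e^{-1/(20\omega)}|\xi|^{1/20}\big),\qquad\int_0^tJ_0^{-2}dt'=G(t)+o(1).
\]

The operators $K'$ are Calder\'on--Zygmund operators with uniform constants. They are therefore uniformly bounded on $L^3$, and on $L^2$ with the $A_2$ weights $\varrho=\min(n,(1+|\xi|)^{1/20})$, $n\ge1$; see \cite[Chapter V]{Stein}. Testing \eqref{V} with $|V|V$ shows that $V$ is bounded in $L^3$. Testing it with $\varrho V$ gives
\[
\frac d{dt}\int\varrho V^2\,d\xi\le C\int\varrho V^2\,d\xi+C\|V\|_{L^3}^3 .
\]
So $\int(1+|\xi|)^{1/20}V^2d\xi$ is bounded, and \eqref{V1} yields $\|V\|_{L^2}=\|\psi\|_{L^2}+o(1)$. Together with \eqref{V2}, this implies
\begin{equation}\label{close}
\|V(t_1)-\psi\|_{L^2}^2\le C_\psi\,\mu G(t_1)+o(1).
\end{equation}
Here and below, $C_\psi$ is independent of $t_1$ and $t_2$.

It remains to show that this profile overturns between $t_1$ and $t_2$. Let $\chi_0\ge0$ be a smooth function with integral one, supported in a small neighborhood of $0$ that depends only on $\psi$ and $\kappa$. Put $k(t)=\mu\int_t^{t_2}J_0^{-2}dt'$ and
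\begin{gather*}
\varphi(\xi,v,t)=\chi_0\big(\xi+k(t)v-\kappa/2\big)\big(\chi_0(v-\tfrac14)-\chi_0(v-\tfrac12)\big),\\
\mathcal I(t)=\int_\R\int_0^{V(\xi,t)}\varphi(\xi,v,t)\,dv\,d\xi .
\end{gather*}
Since $\varphi_t+\mu J_0^{-2}v\varphi_\xi=0$, the Burgers term drops out of the derivative, and
\[
\mathcal I'(t)=\int\varphi(\xi,V,t)\,(K'V-b_\xi V)\,d\xi+\int_\R\int_0^V(b\varphi)_\xi\,dv\,d\xi .
\]
The support of $\varphi$ is bounded in terms of $\kappa$. Hence $|\mathcal I'|\le C_\psi+o(1)$ on $[t_1,t_2]$.

At $t=t_2$ we have $k=0$. The inner integral is then nonnegative for every value of $V$, so $\mathcal I(t_2)\ge0$. At $t=t_1$ we have $k=\kappa+o(1)$. The negative part of $\varphi$ is supported near $(0,\frac12)$, which lies below the graph of $\psi$. The positive part is supported near $(\frac\kappa4,\frac14)$, which lies above it. With \eqref{close} we conclude that
\[
0\le\mathcal I(t_2)\le-1+C_\psi\big((\mu G(t_1))^{1/2}+t_2-t_1\big)+o(1).
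\]
This is false if $t_2-t_1$ and $\mu G(t_1)$ were chosen small enough.
\qed
\medskip

\textbf{Proof of Theorem \ref{thm3}.}
The lower bound is contained in Theorem \ref{thm1}. Take $\rho_1,t_1,t_2,\mu$ as in Lemmas \ref{lemM} and \ref{lemBreak}. Fix $\omega$ so small that Lemma \ref{lemBreak} applies for all sufficiently small $\alpha_0$, and put $s_0=\frac32+\frac13\beta\omega$.

Let $3/2<s<s_0$, and determine $\rho_0$ by $\eta^{-2}=\frac12A\,\Theta_s(\eps)$. If $\eps$ is small in terms of $A$, then $\Lambda\le4\omega^{-1}\log(1/\eps)$. Let $u$ be the solution with datum \eqref{u0}, and let $u_0=u^\Lambda(-T)\in H^\infty$. By \eqref{scale} and \eqref{B2},
\[
\|u_0\|_{H^s}\le C\Lambda^{s-3/2}\eta\le CA^{-1/2}\eps\le\eps
\]
for large $A$. By Lemma \ref{lemBreak}, $T_*(u_0)\le T+t_2\le A\,\Theta_s(\eps)$.
\qed

\begin{remark}\label{remBH}
{\rm The proof of the upper bound also applies with $K=H$ and $f=0$, without the rescaling \eqref{scale}. Thus, for $3/2<s<s_0$ and small $\eps$, the Burgers--Hilbert equation \eqref{BH} has data $u_0\in H^\infty$ with $\|u_0\|_{H^s}\le\eps$ whose slope blows up by the time $C\eps^{-2}$.}
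\end{remark}

\end{document}
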